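\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ii{{\rm i}}
\newcommand\eps{\varepsilon}
\newcommand\vxc{v_{\rm xc}}
\newcommand\vhxc{v_{\rm hxc}}
\newcommand\Vext{V_{\rm ext}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{Long-time linear response and non-perturbative resonances\\ in the adiabatic local density approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study adiabatic time-dependent density functional theory near a non-degenerate ground state, for a class of functionals that contains the non-smooth local density approximation. We show that the linear response to a pulse of size $\eps$ is accurate for times $o(\eps^{-1})$ for smooth functionals and $o(\eps^{-2/3})$ for Dirac exchange, and that the exponent $2/3$ is optimal. We continue the response function meromorphically through the continuous spectrum for every arrangement of Coulomb nuclei. For positive atomic ions we prove, with no smallness assumption on the interaction, that infinitely many non-real poles accumulate at each inner ionization threshold.
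\end{abstract}
\tableofcontents

\section{Introduction}

In Kohn--Sham theory, $N$ spinless electrons are described by orthonormal orbitals $\Psi=(\psi_j)_{j=1}^N$ that interact only through their density $\rho_\Psi=\sum_j|\psi_j|^2$. A ground state $\Psi^0$, with density $\rho_0$, solves
\begin{equation}\label{eq:KS}
H[\rho_0]\psi_j^0=\lambda_j\psi_j^0,\qquad H[\rho]=-\tfrac12\Delta+\Vext+\vhxc(\rho),\qquad \vhxc(\rho)=\rho*\tfrac1{|x|}+\vxc(\rho).
\end{equation}
The basic example of an exchange-correlation potential is Dirac exchange, $\vxc(\rho)=-c_{\rm x}\rho^{1/3}$ with $c_{\rm x}>0$. In the adiabatic approximation, the evolution under a weak field $\eps f(t)V_P$ is
\begin{equation}\label{eq:TD}
\boxed{\ii\partial_t\Psi=\big(H[\rho_\Psi]+\eps f(t)V_P\big)\Psi,\qquad \Psi(0)=\Psi^0.}
\end{equation}
Linear response theory consists in the expansion
\begin{equation}\label{eq:LR}
\rho_{\Psi(t)}\approx\rho_0+\eps\rho^1(t),\qquad \rho^1(t)=\int_0^t\chi(t-s)V_P\,f(s)\,ds.
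\end{equation}
Spectra are read off from $\widehat\chi(z)=\int_0^\infty e^{\ii zt}\chi(t)\,dt$, $\im z>0$. The numbers $-\lambda_j$ are the ionization thresholds. An excitation lying above the lowest threshold can decay by ejecting an electron. It should then appear as a resonance, that is, a non-real pole of the continuation of $\widehat\chi$ to the lower half-plane.

Dupuy, Letournel and Levitt \cite{DLL} made this picture rigorous near a non-degenerate local minimum of the energy. They prove \eqref{eq:LR} on fixed time intervals for exchange-correlation energies of class $\mathcal C^4$, which excludes Dirac exchange. They continue $\widehat\chi$ when the total potential decays exponentially, which forces the net charge and all multipole moments of the molecule to vanish. Finally, they find a pole near an embedded excitation energy when the interaction is weak. That pole is non-real provided a Fermi golden rule coefficient does not vanish.

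\medskip
Under the same non-degeneracy assumption, and allowing Dirac exchange,
\begin{itemize}
\item we prove \eqref{eq:LR} with an error $O(\eps^{1+\sigma}(1+t))$ up to times of order $\eps^{-\sigma}$, where $\sigma=1$ for smooth functionals and $\sigma=2/3$ for Dirac exchange (Theorem~\ref{th:LR});
\item we show that the exponent $2/3$ cannot be increased (Theorem~\ref{th:sharp});
\item we continue $\widehat\chi$, and obtain the golden rule, for all molecules, neutral or charged (Theorem~\ref{th:cont});
\item we show that a positive atomic ion has an infinite series of resonances at each inner threshold, assuming neither a weak interaction nor a golden rule condition (Theorem~\ref{th:ion}).
\end{itemize}

As in \cite{DLL}, the starting point is that the linearized flow conserves the Hessian of the energy. We remove the gauge modes from the nonlinear equation by using Thouless coordinates \cite{Thouless}, and we use the energy as a Lyapunov function, as in \cite{Weinstein}. The roughness of $\vxc$ is handled by Kato's device of differentiating in time rather than in space \cite{Kato}. For the optimality we split the solution into an internal mode and radiation, in the manner of \cite{SW}, and show that the tail of a weakly bound mode produces an anomalously large frequency shift.

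The continuation uses complex distortion in momentum space \cite{Sigal,Cycon,Nakamura}; see also \cite{BS} for sums of analytic and exponentially decaying potentials. The proof of Theorem~\ref{th:ion} borrows from multichannel quantum defect theory \cite{Seaton}, which predicts such series of resonances when the channels are coupled. The main point is to prove that they are coupled. We do so by analytic continuation from the threshold to high energies, where the Born approximation determines the coupling, as in \cite{Faddeev}.

\medskip
The Cauchy problem for time-dependent Kohn--Sham equations is studied in \cite{PS,Baumeier,BFF}, among other works. In particular, \cite{BFF} gives global well-posedness in the energy space with Dirac exchange and a static potential. These works do not address \eqref{eq:LR}. The linear Dyson equation for $\chi$ is analysed in \cite{CDF,Corso}. The second paper covers the local density approximation, but its meromorphic extension does not cross the continuous spectrum. For recent computations of atomic resonances, see \cite{vGZT}.

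Section~\ref{sec:system} describes the model and Section~\ref{sec:results} states the results. Theorems~\ref{th:LR} and~\ref{th:sharp} are proved in Section~\ref{sec:LR}, and Theorems~\ref{th:cont} and~\ref{th:ion} in Section~\ref{sec:res}.

\section{System of study}\label{sec:system}
\subsection{Notation}
Functions are defined on $\R^3$, $r=|x|$, and $\|\cdot\|$ is the $L^2$ norm. Scalar products are antilinear in the first argument. We set $\langle x\rangle=(1+|x|^2)^{1/2}$ and $L^2_\alpha=e^{-\alpha\langle x\rangle}L^2$, and define $H^2_\alpha$ likewise. We often omit the number of components in the name of a space.

Elements of $(L^2)^N$ are row vectors. Operators on $L^2$ act on each component, $N\times N$ matrices act on the right, and $\Psi^*\Phi$ is the matrix $(\langle\psi_j,\phi_k\rangle)_{jk}$. Let $\mathfrak M_N=\{\Psi:\Psi^*\Psi=1\}$. Derivatives of nonlinear maps are real-linear. We write $a\simeq b$ if $cb\le a\le Cb$, where $c,C$ denote positive constants whose values may vary.

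\subsection{The static problem}
With $h=-\frac12\Delta+\Vext$ and $\vxc=e_{\rm xc}'$, the energy is
\[
\mathcal E(\Psi)=\langle\Psi,h\Psi\rangle+\frac12\iint\frac{\rho_\Psi(x)\rho_\Psi(y)}{|x-y|}\,dx\,dy+\int e_{\rm xc}(\rho_\Psi).
\]

\begin{assumption}[External potential]\label{a:V}
$\Vext$ is real and belongs to $L^2+L^\infty$, with an $L^\infty$ part that can be taken arbitrarily small.
\end{assumption}

\begin{assumption}[Exchange and correlation]\label{a:xc}
$e_{\rm xc}\in\mathcal C^1([0,\infty))\cap\mathcal C^3((0,\infty))$, $e_{\rm xc}(0)=e_{\rm xc}'(0)=0$, and for some $\sigma\in(0,1]$,
\[
|\rho\,\vxc'(\rho)|+|\rho^2\vxc''(\rho)|\le C(\rho^{\sigma/2}+\rho^{1/2}),\qquad\rho>0.
\]
\end{assumption}
Dirac exchange satisfies this with $\sigma=2/3$, with or without the Perdew--Wang correlation \cite{PW}. A $\mathcal C^4$ energy satisfies it with $\sigma=1$ for bounded densities; see Remark~\ref{rem:DLL}.

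\begin{assumption}[Non-degenerate minimum, as in \cite{DLL}]\label{a:min}
$\Psi^0\in\mathfrak M_N\cap H^2$, and there is $\gamma>0$ such that all $\Psi\in\mathfrak M_N$ close to $\Psi^0$ in $H^2$ satisfy
\[
\mathcal E(\Psi)-\mathcal E(\Psi^0)\ge\gamma\min_{\Theta\in{\rm U}(N)}\|\Psi-\Psi^0\Theta\|^2 .
\]
\end{assumption}
After a unitary change of orbitals, \eqref{eq:KS} holds with $\lambda_1\le\dots\le\lambda_N$. We put
\[
H_0=H[\rho_0],\qquad\Lambda={\rm diag}(\lambda_j),\qquad Q=1-\sum_j|\psi_j^0\rangle\langle\psi_j^0|,\qquad Y^s=Q(H^s)^N\quad(s=0,1,2),
\]
and define the real-linear operators
\begin{gather*}
\Omega X=H_0X-X\Lambda,\qquad S_0X=2\re\sum_j\overline{\psi_j^0}X_j,\\
K_0X=\Big(S_0X*\tfrac1{|x|}+\vxc'(\rho_0)S_0X\Big)\Psi^0,\qquad M=Q(\Omega+K_0)Q.
\end{gather*}
The local term of $K_0X$ is set to zero where $\rho_0=0$. Although $\vxc'(\rho_0)$ may be unbounded, this term is bounded pointwise by $C|\Psi^0|^\sigma|X|$. Hence $K_0$ is bounded on $L^2$, and $M$ is self-adjoint on $(Y^0,\re\langle\cdot,\cdot\rangle)$ with domain $Y^2$.

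If $\Psi\in\mathfrak M_N$ and $A=\Psi^{0*}\Psi$ is invertible, then $\Psi=(\Psi^0+X)A$ with $X=Q\Psi A^{-1}\in Y^0$, and $A^*(1+X^*X)A=1$. Therefore
\begin{equation}\label{eq:chart}
\Psi=\Phi(X)\Theta,\qquad\Phi(X)=(\Psi^0+X)(1+X^*X)^{-1/2},\qquad\Theta\in{\rm U}(N).
\end{equation}
The density and the energy depend only on $X$. The next two statements are proved in Appendix~\ref{app}. For smooth functionals, the coercivity of $M$ is due to \cite{DLL}.

\begin{lemma}[The nonlinear term]\label{lem:F}
The map $\mathcal F(\Phi)=\vhxc(\rho_\Phi)\Phi$ is $\mathcal C^1$ from $H^1$ to $L^2$, with $\mathcal F'(0)=0$ and $\mathcal F'(\Psi^0)=\vhxc(\rho_0)+K_0$. For $\Phi,\tilde\Phi$ in a bounded set of $H^1$,
\begin{equation}\label{eq:F1}
\|(\mathcal F'(\Phi)-\mathcal F'(\tilde\Phi))U\|\le C\|\Phi-\tilde\Phi\|_{H^1}^\sigma\|U\|_{H^1},\qquad\|\mathcal F'(\Phi)U\|_{L^2+L^{3/2}}\le C\|U\|.
\end{equation}
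For $\Phi,\tilde\Phi$ in a bounded set of $H^2$,
\begin{equation}\label{eq:F2}
\|(\mathcal F'(\Phi)-\mathcal F'(\tilde\Phi))U\|\le C\|\Phi-\tilde\Phi\|_{H^2}^\sigma\|U\|.
\end{equation}
\end{lemma}

\begin{proposition}[The Hessian]\label{prop:M}
Let $\Psi^0\in\mathfrak M_N\cap H^2$ solve \eqref{eq:KS}. Then Assumption~\ref{a:min} holds if and only if $M\ge\gamma$ for some $\gamma>0$. In that case
\begin{equation}\label{eq:coer}
\mathcal E(\Phi(X))-\mathcal E(\Psi^0)\simeq\|X\|_{H^1}^2\qquad\text{for small }X\in Y^1,
\end{equation}
all $\lambda_j$ are negative, and $|\Psi^0(x)|\le Ce^{-c|x|}$.
\end{proposition}

\subsection{Time-dependent problem}
Throughout, $V_P\in H^2$ is real, and $f$ is real and continuous on $[0,\infty)$. By Lemma~\ref{lem:group} below, the real-linear operator $L=-\ii M$ generates a group that is uniformly bounded on $Y^0$ and on $Y^2$. The first-order variation of the orbitals and the response function are
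\[
U^1(t)=\int_0^te^{(t-s)L}(-\ii QV_P\Psi^0)f(s)\,ds,\qquad \chi(t)V=S_0\,e^{tL}(-\ii QV\Psi^0)\quad(t\ge0),
\]
so that $\rho^1=S_0U^1$. This is the function $\chi$ of \cite{DLL}. We extend it complex-linearly from real to complex $V$. For small $\alpha>0$ it is uniformly bounded from $L^2_{-\alpha}$ to $L^2_\alpha$, so $\widehat\chi$ is holomorphic in the upper half-plane.

\subsection{The Casida representation}
To work with complex-linear operators, we embed $X$ as $(X,\overline X)$ in the space $(L^2)^{2N}$ of pairs $U=(U^+,U^-)$. Let $\Omega$ and $\Lambda$ act on both halves, and set
\begin{gather*}
\Sigma U=(U^+,-U^-),\qquad SU=\sum_j\big(\overline{\psi_j^0}U_j^++\psi_j^0U_j^-\big),\qquad S^*v=(v\Psi^0,v\overline{\Psi^0}),\\
KU=S^*\big(SU*\tfrac1{|x|}+\vxc'(\rho_0)SU\big),\qquad R_0(z)=(\Omega-z\Sigma)^{-1},\qquad R(z)=(\Omega+K-z\Sigma)^{-1}.
\end{gather*}
The operator $K$ is symmetric. For small $\alpha>0$, the operators $S$, $S^*$ and $K$ are bounded from $L^2_{-\alpha}$ to $L^2_\alpha$. For large $\im z$,
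\begin{equation}\label{eq:chi}
\widehat\chi(z)=-SR(z)S^*.
\end{equation}
Indeed, let $X(t)=e^{tL}(-\ii QV\Psi^0)$ and $\mathbf Q={\rm diag}(Q,\overline Q)$. The transform $\widehat U$ of $(X,\overline X)$ satisfies $\widehat U=-\mathbf QR_0S^*v$, where $S^*v=S^*V+K\widehat U$. The transitions between occupied orbitals cancel:
\[
S(1-\mathbf Q)R_0S^*v=\sum_{j,k}\overline{\psi_j^0}\psi_k^0\,\langle\psi_k^0,v\psi_j^0\rangle\Big(\frac1{\lambda_k-\lambda_j-z}+\frac1{\lambda_j-\lambda_k+z}\Big)=0.
\]
Thus $U'=-R_0S^*v$ satisfies $SU'=S\widehat U$, hence $(\Omega+K-z\Sigma)U'=-S^*V$. This gives \eqref{eq:chi}.

\section{Main results}\label{sec:results}
\subsection{Well-posedness and linear response}

\begin{theorem}[Linear response over long times]\label{th:LR}
Let Assumptions~\ref{a:V}--\ref{a:min} hold. For every $\eps$, equation \eqref{eq:TD} has a unique solution in $\mathcal C^1([0,\infty),L^2)\cap\mathcal C^0([0,\infty),H^2)$. There are $c,C>0$, independent of $f$, such that the following holds when $\int_0^\infty|f|\le1$ and $0<\eps\le c$.
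\begin{itemize}
\item For all $t\ge0$, $\Psi(t)$ has the form \eqref{eq:chart} with
\begin{equation}\label{eq:stab}
\|X(t)\|_{H^1}\le C\eps.
\end{equation}
\item For $0\le t\le c\,\eps^{-\sigma}$,
\begin{equation}\label{eq:main}
\boxed{\|X(t)-\eps U^1(t)\|_{H^2}+\|\rho_{\Psi(t)}-\rho_0-\eps\rho^1(t)\|_{H^2}\le C\eps^{1+\sigma}(1+t).}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:DLL}
This contains \cite[Theorem 1]{DLL}. On a fixed interval, any continuous $f$ can be cut off and rescaled. A $\mathcal C^4$ energy can be modified for $\rho>\|\rho_0\|_\infty+1$ so that Assumption~\ref{a:xc} holds with $\sigma=1$, and by \eqref{eq:main} the modified region is not reached. Uniqueness uses no growth condition. The negativity of the $\lambda_j$, which is assumed in \cite{DLL}, follows from Proposition~\ref{prop:M}.
\end{remark}

For Dirac exchange, the error in \eqref{eq:LR} is therefore $o(\eps)$ as long as $t=o(\eps^{-2/3})$. No larger exponent works for all systems.

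\begin{theorem}[Optimality of the time scale]\label{th:sharp}
Let $N=1$, $\vxc(\rho)=-c_{\rm x}\rho^{1/3}$ and $\eta>0$. There are $\Vext$ and $\Psi^0$ satisfying Assumptions~\ref{a:V} and~\ref{a:min}, and smooth compactly supported $V_P$ and $f$, such that
\[
\liminf_{\eps\to0}\ \frac1\eps\sup_{0\le t\le\eps^{-2/3-\eta}}\|\rho_{\Psi(t)}-\rho_0-\eps\rho^1(t)\|>0.
\]
\end{theorem}

\subsection{Resonances}

\begin{assumption}[Localized charges]\label{a:mol}
$\Vext=\mu*\frac1{|x|}+w$, where $\mu$ is a signed measure with $\int e^{\beta|x|}d|\mu|<\infty$ and $w\in L^2_\beta$, for some $\beta>0$.
\end{assumption}
This holds for every molecular potential $-\sum_kZ_k/|x-x_k|$. It also holds when the total potential $\Vext+\vhxc(\rho_0)$ lies in some $L^2_\beta$, which is the situation treated in \cite{DLL}.

For $0<\vartheta<1$, let
\[
\mathcal C_\vartheta=\Big\{\tfrac12s^2\big(1-\ii\vartheta/\langle s\rangle\big)^2:s\ge0\Big\},\qquad
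\mathcal D_\vartheta=\C\setminus\bigcup_j\Big((\mathcal C_\vartheta-\lambda_j)\cup(\lambda_j-\overline{\mathcal C_\vartheta})\Big),
\]
where the bar denotes complex conjugation. The imaginary part decreases strictly along $\mathcal C_\vartheta$. So $\mathcal D_\vartheta$ is the plane slit along disjoint curves that descend from the points $\pm\lambda_j$. It is connected and contains all other real points. We write $p(E)$ for the density of the absolutely continuous spectral measure of $H_0$, an operator from $L^2_\alpha$ to $L^2_{-\alpha}$ by Lemma~\ref{lem:dist}.

\begin{theorem}[Continuation for all molecules]\label{th:cont}
Let Assumptions~\ref{a:V}--\ref{a:mol} hold. For every small $\alpha>0$ there is $\vartheta>0$ such that $\widehat\chi:L^2_{-\alpha}\to L^2_\alpha$ extends meromorphically to $\mathcal D_\vartheta$.

Let moreover $\psi_a$ be a normalized unoccupied eigenfunction of $H_0$, with eigenvalue $\lambda_a$, and let $U_{i\to a}$ be the vector whose only nonzero component is $U_i^+=\psi_a$. Suppose that $\omega_0=\lambda_a-\lambda_i>0$ is not a threshold, that $U_{i\to a}$ spans $\ker(\Omega-\omega_0\Sigma)$, and that $\psi_a\psi_i^0\not\equiv0$. If $\delta=\|K\|_{L^2_{-\alpha}\to L^2_\alpha}$ is small enough, in terms of $H_0$, $\Psi^0$, $\omega_0$ and $\alpha$, then $\widehat\chi$ has exactly one pole $z_0$ near $\omega_0$, and
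\begin{align*}
\re z_0&=\omega_0+\langle U_{i\to a},KU_{i\to a}\rangle+O(\delta^2),\\
\im z_0&=-\pi\sum_{j:\,\lambda_j+\omega_0>0}\big\langle(KU_{i\to a})^+_j,\,p(\lambda_j+\omega_0)(KU_{i\to a})^+_j\big\rangle+O(\delta^3).
\end{align*}
\end{theorem}

The second part of this theorem is perturbative, and does not by itself show that $z_0$ is non-real. The next result has neither limitation.

\begin{theorem}[Resonances at any interaction strength]\label{th:ion}
Let $\Vext=-Z/|x|$ with $Z>N$, and let Assumptions~\ref{a:xc} and~\ref{a:min} hold. Suppose that $\vxc'(\rho_0)$ does not vanish almost everywhere, as is automatic for Dirac exchange. Then, for every $i$ with $\lambda_i<\lambda_N$, the continuation of $\widehat\chi$ has a sequence of poles $z_n$ with
\[
\boxed{\im z_n<0,\qquad z_n=-\lambda_i-\frac{(Z-N)^2}{2n^2}+O\Big(\frac{\log n}{n^3}\Big)\quad\text{as }n\to\infty.}
\]
\end{theorem}

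\begin{remark}[Examples]\label{rem:ex}
With Dirac exchange, all hypotheses of Theorem~\ref{th:ion} hold for $N=1+4+\dots+k^2$, $k\ge2$, and $Z$ large. Indeed, the substitution
\begin{equation}\label{eq:scale}
\Psi(t,x)=g^{-3/2}\tilde\Psi(g^{-2}t,g^{-1}x)
\end{equation}
multiplies $\vhxc$ by $g$, and for $g=1/Z$ it turns $\Vext$ into $-1/|x|$. Centre the chart \eqref{eq:chart} at the $N$ lowest hydrogen orbitals. The energy is $\mathcal C^2$ in $(g,X)\in\R\times Y^1$, and its Hessian in $X$ at $(0,0)$ is coercive because of the gap above the $k$-th shell. For small $g$, the implicit function theorem gives a critical point with coercive Hessian. It lies in $H^2$ by \eqref{eq:KS}, satisfies Assumption~\ref{a:min}, and has $\lambda_1<\lambda_N$.
\end{remark}

The proof of Theorem~\ref{th:ion} uses rotational symmetry. We do not know whether its conclusion holds for every positive molecular ion.

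\section{Well-posedness and linear response}\label{sec:LR}
\subsection{The linearized equation}
The following lemma is a variant of \cite[Lemma 2]{DLL} that only needs $K_0$ to be bounded on $L^2$.

\begin{lemma}[The linearized flow]\label{lem:group}
$L=-\ii M$, with domain $Y^2$, generates a strongly continuous group on $Y^0$. This group is uniformly bounded on $Y^0$ and on $Y^2$.
\end{lemma}
\begin{proof}
Give the form domain $Y^1$ of $M$ the scalar product $\re\langle X,MX'\rangle$. The operator $L^{-1}=M^{-1}\ii$ is bounded and injective on $Y^1$. It is skew-symmetric, since $\re\langle L^{-1}X,MX'\rangle=\re\langle\ii X,X'\rangle$. Its inverse is therefore skew-adjoint and generates a group of isometries of $Y^1$, which commutes with $L^{-1}$.

As $L$ is an isomorphism from $Y^1$ onto the dual space $Y^{-1}$, the group extends to a uniformly bounded group on $Y^{-1}$. By interpolation in the scale of powers of $M$, it is uniformly bounded on $Y^0$. Strong continuity, and the fact that $L^{-1}$ inverts the generator, extend by density. Conjugation with the isomorphism $L:Y^2\to Y^0$ gives the bound on $Y^2$.
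\end{proof}

We shall use the following standard fact, both for $L$ and for $-\ii h$. If $b$ is $W^{1,1}$ in time with values in $L^2$, its Duhamel integral is continuous with values in the domain of $L$, and
\begin{equation}\label{eq:kato}
L\int_0^te^{(t-s)L}b(s)\,ds=e^{tL}b(0)-b(t)+\int_0^te^{(t-s)L}\dot b(s)\,ds.
\end{equation}

\subsection{Well-posedness of the nonlinear system}
Given an initial value $\Psi_{\rm in}\in H^2$, consider the functions on $[0,T]$ with $\Psi(0)=\Psi_{\rm in}$, $\|\Psi\|_{L^\infty H^2}\le A_1$ and $\|\dot\Psi\|_{L^\infty L^2}\le A_2$. They form a complete space for the $L^\infty L^2$ distance. Let
\[
\mathcal J\Psi(t)=e^{-\ii th}\Psi_{\rm in}-\ii\int_0^te^{-\ii(t-s)h}\big(\mathcal F(\Psi)+\eps fV_P\Psi\big)\,ds.
\]
By \eqref{eq:F2}, $\mathcal F$ is Lipschitz for the $L^2$ norm on bounded sets of $H^2$. Apply \eqref{eq:kato} to the term $\mathcal F(\Psi)$, and use that $H^2$ is an algebra for the other term. This gives
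\[
\|\mathcal J\Psi\|_{L^\infty H^2}\le C(\|\Psi_{\rm in}\|_{H^2})+TC(A_1,A_2),\qquad
\|\partial_t\mathcal J\Psi\|_{L^\infty L^2}\le C\|\mathcal J\Psi\|_{L^\infty H^2}+C(A_1).
\]
Choosing $A_1$, then $A_2$, then $T$, we make $\mathcal J$ a contraction. Its fixed point lies in $\mathcal C^1L^2\cap\mathcal C^0H^2$, and can be continued as long as the $H^2$ norm stays bounded. Uniqueness follows from Gronwall's lemma in $L^2$.

The constraint $\Psi^*\Psi=1$ is preserved. With the current $j_\Psi=\im\sum_k\overline{\psi_k}\nabla\psi_k$,
\begin{equation}\label{eq:dE}
\frac d{dt}\mathcal E(\Psi)=2\eps f\re\langle H[\rho_\Psi]\Psi,-\ii V_P\Psi\rangle=-\eps f\int\nabla V_P\cdot j_\Psi .
\end{equation}
The last integral is at most $C\|\nabla V_P\|_{L^3}\|\Psi\|_{H^1}^2$ in absolute value. Since $|e_{\rm xc}(\rho)|\le C(\rho+\rho^{3/2})$, the Gagliardo--Nirenberg inequality gives $\mathcal E(\Psi)\ge\frac14\|\nabla\Psi\|^2-C$ on $\mathfrak M_N$. So $\|\Psi\|_{H^1}$ and $\|\mathcal F(\Psi)\|$ are bounded on any bounded interval of existence $[0,T)$.

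On such an interval, \eqref{eq:F1} gives $\|\partial_t\mathcal F(\Psi)\|_{L^2+L^{3/2}}\le C\|\dot\Psi\|\le C\|\Psi\|_{H^2}$. For potentials in $L^2+L^\infty$ one has the Strichartz estimate $\|e^{-\ii th}\varphi\|_{L^4([0,T],L^3)}\le C_T\|\varphi\|$ \cite{Yajima}. Its dual form and \eqref{eq:kato} yield
\[
\|\Psi(t)\|_{H^2}^{4/3}\le C_T+C_T\int_0^t\|\Psi(s)\|_{H^2}^{4/3}\,ds.
\]
By Gronwall's lemma, the solution is global.

\subsection{Stability and first-order expansion}
Let $e(t)=\mathcal E(\Psi(t))-\mathcal E(\Psi^0)$. By \eqref{eq:KS}, the middle expression in \eqref{eq:dE} vanishes at $\Psi^0$, so $\int\nabla V_P\cdot j_{\Psi^0}=0$. As long as \eqref{eq:chart} holds with $X$ small in $H^1$, we have $j_\Psi=j_{\Phi(X)}$, and \eqref{eq:coer} gives
\[
|\dot e|\le C\eps|f|\,\|X\|_{H^1}\le C\eps|f|\sqrt e .
\]
Since $e(0)=0$, we get $\|X\|_{H^1}\le C\sqrt e\le C\eps$. The identity $A^*(1+X^*X)A=1$ keeps $A^{-1}$ bounded. For small $\eps$, a continuity argument proves \eqref{eq:stab} for all times.

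Differentiating $X=Q\Psi A^{-1}$ gives the closed equation
\[
\ii\dot X=(Q-X\Psi^{0*})\big(H[\rho_{\Phi(X)}]+\eps fV_P\big)(\Psi^0+X).
\]
The contribution of $H_0$ to the right-hand side is exactly $\Omega X$. With $\mathcal N(\Phi)=\mathcal F(\Phi)-\vhxc(\rho_0)\Phi$, we thus have
\begin{equation}\label{eq:X}
\ii\dot X=MX+\eps fQV_P\Psi^0+\eps f\mathcal P(X)+\mathcal R(X),\qquad X(0)=0,
\end{equation}
where
\begin{align*}
\mathcal P(X)&=QV_PX-X\Psi^{0*}V_P(\Psi^0+X),\\
\mathcal R(X)&=(Q-X\Psi^{0*})\,\mathcal N(\Phi(X))\,(1+X^*X)^{1/2}-QK_0X.
\end{align*}
Now $\mathcal N(\Psi^0)=0$, $\mathcal N'(\Psi^0)=K_0$, and $\|\Phi'(X)U-U\|\le C\|X\|\|U\|$. For $\|X\|_{H^2}\le1$, \eqref{eq:F2} therefore gives
\[
\mathcal R(0)=0,\qquad\|\mathcal R'(X)U\|\le C\|X\|_{H^2}^\sigma\|U\|,\qquad\|\mathcal P(X)\|_{H^2}\le C\|X\|_{H^2}.
\]
Let $y(t)=\sup_{s\le t}\|X(s)\|_{H^2}$, and suppose $y(t)\le1$. By \eqref{eq:X}, $\|\dot X\|\le C(y+\eps|f|)$, so that
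\[
\int_0^t\|\partial_s\mathcal R(X)\|\,ds\le Cy(t)^\sigma\big(ty(t)+\eps\big).
\]
Write Duhamel's formula for \eqref{eq:X}, and apply \eqref{eq:kato} to the term $\mathcal R(X)$. Since $\|LX\|\simeq\|X\|_{H^2}$ on $Y^2$, Lemma~\ref{lem:group} gives
\begin{equation}\label{eq:boot}
\|X(t)-\eps U^1(t)\|_{H^2}\le Cy(t)^\sigma\big(ty(t)+\eps\big),\qquad\|U^1(t)\|_{H^2}\le C_1 .
\end{equation}
If $y(t)\le2C_1\eps$, $t\le c\eps^{-\sigma}$ and $\eps\le c$, the first right-hand side is at most $C_1\eps/2$ for small $c$. By continuity, $y\le2C_1\eps$ on $[0,c\eps^{-\sigma}]$, and \eqref{eq:boot} is then the bound on $X$ in \eqref{eq:main}. The bound on the density follows from $\rho_{\Phi(X)}=\rho_0+S_0X+O(\|X\|_{H^2}^2)$ in $H^2$. This proves Theorem~\ref{th:LR}. \qed

\subsection{Optimality of the time scale}
We prove Theorem~\ref{th:sharp}. We may assume $\eta<1/3$. By \eqref{eq:scale}, it suffices to find an example for the equation in which $\vhxc$ is replaced by $g\vhxc$, for one $g>0$ of our choice. The operator $K_0$ then contains a factor $g$.

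\paragraph{The system.}
Take a radial well $V\le0$ in $\mathcal C_c^\infty$, with depth slightly above the value at which a second radial bound state appears. Then $H_0=-\frac12\Delta+V$ has exactly two radial eigenfunctions $\psi_0>0$ and $\psi_1$, which we take real and normalized. Their eigenvalues $-\kappa_0^2/2$ and $-\kappa_1^2/2$ satisfy $0<\kappa_1<\eta\kappa_0/12$. By the Birman--Schwinger principle, zero is an eigenvalue or a resonance of $H_0$ only for a discrete set of depths, which we avoid.

Let $P_c$ project on the continuous subspace of $H_0$. Under these conditions $\|e^{-\ii tH_0}P_c\|_{L^1\to L^\infty}\le C|t|^{-3/2}$ \cite{JSS}. By \cite{KT}, it follows that on any interval $[0,T]$, with $C$ independent of $T$,
\begin{equation}\label{eq:strich}
\Big\|\int_0^te^{-\ii(t-s)H_0}P_cb(s)\,ds\Big\|_{L^2L^6}\le C\|b\|_{L^1L^2+L^2L^{6/5}} .
\end{equation}
Set $\Vext=V-g\vhxc(\psi_0^2)$ and $\Psi^0=\psi_0$. Then \eqref{eq:KS} holds, and $M=\Omega+O(g)$ is coercive for small $g$. So Assumption~\ref{a:min} holds. We take $V_P$ radial, so that all functions below are radial.

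\paragraph{The internal mode.}
Consider the system
\[
\Omega u+\tfrac12QK_0(u+v)=\omega u,\qquad\Omega v+\tfrac12QK_0(u+v)=-\omega v
\]
for real $u,v\in Y^2$. For $g=0$ it has the simple isolated eigenvalue $(\kappa_0^2-\kappa_1^2)/2$. For small $g$, perturbation theory gives a real solution with $\|u\|^2-\|v\|^2=1$, such that $(u,v)\to(\psi_1,0)$ in $H^2$ and $\kappa:=(\kappa_0^2-2\omega)^{1/2}\to\kappa_1$ as $g\to0$.

We have $\psi_0\simeq e^{-\kappa_0r}/\langle r\rangle$. The system shows that $(-\Delta+\kappa^2)u$ and $(-\Delta+\kappa_0^2+2\omega)v$ are bounded by $C\psi_0^{2/3}$. Convolution with the Yukawa kernels gives, with $C$ uniform in small $g$,
\begin{equation}\label{eq:tails}
|v|\le C\psi_0^{1/3},\qquad|u|\le Ce^{-\kappa r},\qquad
re^{\kappa r}u\xrightarrow[r\to\infty]{}c_g=\int\frac{\sinh\kappa|x|}{4\pi\kappa|x|}(-\Delta+\kappa^2)u\,dx .
\end{equation}
By dominated convergence $c_g\to c_0$, and $c_0\ne0$ because $\psi_1=c_0e^{-\kappa_1r}/r$ for large $r$. For small $g$ we thus have $c_g\ne0$ and $\kappa<\eta\kappa_0/12$.

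Decompose $X=au+\overline av+\zeta$ with $a=\langle u,X\rangle-\langle v,\overline X\rangle$, so that $\langle u,\zeta\rangle=\langle v,\overline\zeta\rangle$. An equation $\ii\dot X=MX+\Xi$ becomes
\begin{equation}\label{eq:modes}
\ii\dot a=\omega a+b,\qquad\ii\dot\zeta=M\zeta+\Xi-bu+\overline bv,\qquad b=\langle u,\Xi\rangle+\langle v,\overline\Xi\rangle.
\end{equation}
We have $\zeta=P_c\zeta+\langle\psi_1,\zeta\rangle\psi_1$. The constraint on $\zeta$ gives $\|\zeta\|_{L^6}\le C\|P_c\zeta\|_{L^6}$, uniformly for small $g$. Also $\|K_0\|_{L^6\to L^{6/5}}\le Cg$. Apply \eqref{eq:strich} to $P_c\zeta$, and fix $g$ so small that the term $K_0\zeta$ can be absorbed. When $X(0)=0$ we obtain
\begin{equation}\label{eq:rad}
\|\zeta\|_{L^2L^6}\le C\|\Xi\|_{L^1L^2+L^2L^{6/5}}.
\end{equation}

Choose $V_P\in\mathcal C_c^\infty$ and $f\in\mathcal C_c^\infty(0,1)$, with $\int|f|\le1$, such that
\[
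A^1=-\ii\,\langle u+v,V_P\psi_0\rangle\int e^{\ii\omega s}f(s)\,ds\ne0 .
\]
The components of $U^1$ then satisfy $a^1(t)=A^1e^{-\ii\omega t}$ for $t\ge1$, and $\zeta^1\in L^2(\R^+,L^6)$.

\paragraph{Reduction to an oscillator.}
Let $X$ solve \eqref{eq:X}, and work on $[0,T]$ with $T=\eps^{-2/3-\eta}$. Put $F(y)=-gc_{\rm x}|y|^{2/3}y$ and $F_2(X)=F(\psi_0+X)-F(\psi_0)-F'(\psi_0)X$. Pointwise,
\begin{equation}\label{eq:pt}
F_2(0)=0,\qquad|F_2'(X)|\le C\min\big(|X|^{2/3},\ \psi_0^{-1/3}|X|\big).
\end{equation}
In $L^2$ we have $\mathcal R(X)=QF_2(X)+O(\|X\|_{H^1}^2)$, because $\mathcal N$ is locally Lipschitz from $H^1$ to $L^2$ and its Hartree part is smooth. By \eqref{eq:stab}, the source term is therefore
\[
\Xi=QF_2(X)+O_{L^2}(\eps^2+\eps|f|),\qquad\|F_2(X)\|_{L^{6/5}}\le C\|X\|^{5/3}\le C\eps^{5/3}.
\]
Now \eqref{eq:rad} gives
\begin{equation}\label{eq:rad2}
\|\zeta\|_{L^2L^6}\le C(\eps+\eps^2T+\eps^{5/3}T^{1/2})\le C\eps.
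\end{equation}
Since $|a|+\|\zeta\|\le C\eps$, we obtain from \eqref{eq:tails}, \eqref{eq:pt} and H\"older's inequality
\begin{gather*}
|\langle v,\overline{F_2(X)}\rangle|+|\langle u,F_2(au+\overline av)-F_2(au)\rangle|\le C\eps^2,\\
|\langle u,F_2(X)-F_2(X-\zeta)\rangle|\le C\eps^{2/3}\|\zeta\|_{L^6}.
\end{gather*}
With $n(a)=\langle u,F_2(au)\rangle$, it follows that for $t\ge1$
\[
\ii\dot a=\omega a+n(a)+b_1,\qquad\int_1^T|b_1|\le C(\eps^2T+\eps^{5/3}T^{1/2})=o(\eps).
\]

Let $A(t)=e^{\ii\omega t}a(t)$, $\tau=2\pi/\omega$ and $A_k=A(1+k\tau)$. Define the frequency shift
\[
\varpi(s)=\frac1{2\pi s}\int_0^{2\pi}e^{-\ii\theta}n(se^{\ii\theta})\,d\theta,\qquad s>0 .
\]
It is real because $n(\overline a)=\overline{n(a)}$. We have $|n'(a)|\le C|a|^{2/3}$ and $|\varpi(s)|\le Cs^{2/3}$. Integrating over one period gives
\[
A_{k+1}=e^{-\ii\tau\varpi(|A_k|)}A_k+O\Big(\eps^{7/3}+\int_{1+k\tau}^{1+(k+1)\tau}|b_1|\Big).
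\]
These errors sum to $o(\eps)$ on $[1,T]$, and $A_0=\eps A^1+o(\eps)$ by \eqref{eq:main}. Uniformly on $[1,T]$, therefore,
\begin{equation}\label{eq:phase}
A(t)=\eps A^1e^{\ii\Theta_k}+o(\eps),\qquad\Theta_k=-\tau\sum_{l<k}\varpi(|A_l|),\qquad k=\lfloor(t-1)/\tau\rfloor .
\end{equation}

\paragraph{The frequency shift.}
The complex derivative of $F$ is $\partial_yF=-\frac43gc_{\rm x}|y|^{2/3}$. Let $D_x\subset\C$ be the disc with centre $\psi_0(x)$ and radius $s|u(x)|$. Green's formula on $D_x$ gives
\[
-\varpi(s)=\frac43gc_{\rm x}\int u(x)^2\Big(\frac1{|D_x|}\int_{D_x}|y|^{2/3}\,d^2y-\psi_0(x)^{2/3}\Big)dx .
\]
The bracket is non-negative everywhere, because $|y|^{2/3}$ is subharmonic. Consider the shell $r_s\le r\le r_s+1$ with $r_s=\frac2{\kappa_0}\log\frac1s$. There $\psi_0\simeq s^2/r_s$ and $|u|\simeq s^{2\kappa/\kappa_0}/r_s$. So $\psi_0=o(s|u|)$ as $s\to0$, and the bracket is at least $c(s|u|)^{2/3}$. For small $s$ we conclude that
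\begin{equation}\label{eq:shift}
-\varpi(s)\ge c\,r_s^{-2/3}s^{2/3+16\kappa/(3\kappa_0)}\ge s^{2/3+\eta/2}.
\end{equation}

\paragraph{Conclusion.}
By \eqref{eq:phase}, $|A_l|\simeq\eps$. So $\Theta_k$ increases by steps between $c\eps^{2/3+\eta/2}$ and $C\eps^{2/3}$. It passes $\pi$ at a time $O(\eps^{-2/3-\eta/2})=o(T)$, and equals $\pi+o(1)$ during the next $\lfloor\eps^{-1/3}\rfloor$ periods. By \eqref{eq:rad2}, one of these periods $I$ satisfies $\|\zeta-\eps\zeta^1\|_{L^2(I,L^6)}=o(\eps)$. Also $\rho_\Psi=\rho_0+S_0X+O_{L^2}(\eps^2)$ by \eqref{eq:stab}. Hence, in $L^2(I\times\R^3)$,
\[
\rho_\Psi-\rho_0-\eps\rho^1=-4\eps\re(A^1e^{-\ii\omega t})\,\psi_0(u+v)+o(\eps).
\]
Since $A^1\neq0$ and $u+v\ne0$, Theorem~\ref{th:sharp} follows. \qed

\section{Resonances}\label{sec:res}
In this section, meromorphic operator families have principal parts of finite rank. We use the meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS}: if $A(z)$ is meromorphic and compact on a connected open set, and $1+A(z)$ is invertible at one point, then $(1+A(z))^{-1}$ is meromorphic.

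\subsection{Continuation of the one-body resolvent}

\begin{lemma}[Resolvent of $H_0$]\label{lem:dist}
Let Assumptions~\ref{a:V}--\ref{a:mol} hold and let $\alpha>0$. For small $\vartheta>0$, the resolvent $(H_0-E)^{-1}$ continues from $\{\im E>0\}\cup\{\re E<0\}$ to a meromorphic family $\mathcal G(E)$ of compact operators $L^2_\alpha\to L^2_{-\alpha}$ on $\C\setminus\mathcal C_\vartheta$. If $\mathcal G_{\rm free}$ is the corresponding family for $-\frac12\Delta$, then as $E\to+\infty$
\begin{equation}\label{eq:high}
\|\mathcal G(E)\|=O(E^{-1/2}),\qquad\|\mathcal G(E)-\mathcal G_{\rm free}(E)\|=o(E^{-1/2}).
\end{equation}
\end{lemma}
\begin{proof}
Both $\rho_0$ and $\vxc(\rho_0)$ decay exponentially. So the total potential also has the form $V=\mu*\frac1{|x|}+w$ of Assumption~\ref{a:mol}, and we may take $\beta\le\alpha/2$. For $\varphi\in L^2_\beta$, the Fourier transform is holomorphic for $|\im\xi|<\beta$. The mean value inequality and Plancherel's theorem show that
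\[
\varphi^\star(\xi)=\sup\{|\widehat\varphi(\xi+\zeta)|:\zeta\in\C^3,\ |\zeta|\le\beta/4\}\qquad\text{satisfies}\qquad\|\varphi^\star\|\le C\|\varphi\|_{L^2_\beta}.
\]
Let $\phi_\theta(\xi)=\xi+\theta\xi/\langle\xi\rangle$, with Jacobian $J_\theta$, and let $\mathcal U_\theta\varphi=J_\theta^{1/2}\,\widehat\varphi\circ\phi_\theta$. This operator is unitary for small real $\theta$. By the bound above it is holomorphic, from $L^2_\beta$ to $L^2$, for small complex $\theta$.

For real $\theta$ we have $\mathcal U_\theta H_0\mathcal U_\theta^{-1}=\tau_\theta+V_\theta$. Here $\tau_\theta(\xi)=\frac12|\xi|^2(1+\theta/\langle\xi\rangle)^2$, and $V_\theta$ has the kernel
\[
(2\pi)^{-3/2}J_\theta(\xi)^{1/2}J_\theta(\xi')^{1/2}\Big(\frac{4\pi\widehat\mu(\zeta)}{\zeta\cdot\zeta}+\widehat w(\zeta)\Big),\qquad\zeta=\phi_\theta(\xi)-\phi_\theta(\xi').
\]
We have $|\zeta-(\xi-\xi')|\le|\theta|\min(2,|\xi-\xi'|)$. For small complex $\theta$, it follows that $|\zeta\cdot\zeta|\ge\frac12|\xi-\xi'|^2$ and that $\widehat\mu(\zeta)$ is bounded. So the kernel is holomorphic in $\theta$ and is dominated by $k(\xi-\xi')$, where $k=C(|\cdot|^{-2}+w^\star)$.

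We can write $k=k_1+k_2$ with non-negative $k_1\in L^1$ and $k_2\in L^2$, and make either norm arbitrarily small. Split the kernel in the same proportions. Young's inequality for the first part, and the Hilbert--Schmidt norm for the second, give for any function $a(\xi)$
\begin{equation}\label{eq:young}
\|V_\theta\,a\|_{L^2\to L^2}\le\|k_1\|_{L^1}\|a\|_{L^\infty}+\|k_2\|_{L^2}\|a\|_{L^2}.
\end{equation}
Taking $k_1$ small shows that $V_\theta\langle\xi\rangle^{-2}$ is a norm limit of Hilbert--Schmidt operators, hence compact. For very negative $E$, \eqref{eq:young} shows that $\tau_\theta+V_\theta-E$ is invertible for all small $\theta$. The identity
\begin{equation}\label{eq:dist}
\langle\varphi,(H_0-E)^{-1}\varphi'\rangle=\langle\mathcal U_{\overline\theta}\varphi,(\tau_\theta+V_\theta-E)^{-1}\mathcal U_\theta\varphi'\rangle,\qquad\varphi,\varphi'\in L^2_\beta,
\end{equation}
then extends from real to complex $\theta$.

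Fix $\theta=-\ii\vartheta$. The range of $\tau_\theta$ is $\mathcal C_\vartheta$. By the Fredholm theorem, \eqref{eq:dist} defines the continuation $\mathcal G(E):L^2_\beta\to L^2_{-\beta}$ on $\C\setminus\mathcal C_\vartheta$. For very negative $E_0$, $\mathcal G(E_0)$ maps $L^2_\alpha$ to $H^2_\alpha$, which embeds compactly in $L^2_\beta$. Compactness follows from $\mathcal G(E)=\mathcal G(E_0)+(E-E_0)\mathcal G(E)\mathcal G(E_0)$.

For large $E>0$, $|\tau_\theta(\xi)-E|\ge c\big(\big||\xi|^2-2E\big|+E^{1/2}\big)$. Hence $a=(\tau_\theta-E)^{-1}$ satisfies $\|a\|_{L^\infty}=O(E^{-1/2})$ and $\|a\|_{L^2}=O(1)$. Taking $k_2$ small in \eqref{eq:young} gives $\|V_\theta a\|\to0$. A Neumann series in \eqref{eq:dist} proves \eqref{eq:high}.
\end{proof}

By the spectral theorem, the real poles of $\mathcal G$ are simple, with residue equal to minus the corresponding eigenprojector. For $E>0$, $\pi p(E)$ is the imaginary part of the regular part of $\mathcal G(E)$.

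\subsection{Continuation of the response function}
The operator $R_0(z)$ is diagonal, with entries $\mathcal G(\lambda_j+z)$ and $\mathcal G(\lambda_j-\overline z)^*$. It is therefore meromorphic on $\mathcal D_\vartheta$. The operator $KR_0(z)$ is compact on $L^2_\alpha$, and small for large $\im z$. By the Fredholm theorem,
\[
R=R_0(1+KR_0)^{-1}\qquad\text{and}\qquad\mathcal T:=(1+KR_0)^{-1}K=K-KRK
\]
are meromorphic on $\mathcal D_\vartheta$. With \eqref{eq:chi}, this proves the first part of Theorem~\ref{th:cont}.

The second part is now a rank-one reduction, as in \cite{DLL}. Write $U=U_{i\to a}$. On a small closed disc around $\omega_0$ we have $R_0(z)=G(z)+|U\rangle\langle U|/(\omega_0-z)$, with $G$ holomorphic. For small $\delta$,
\[
R=G(1+KG)^{-1}+\frac{(1+GK)^{-1}|U\rangle\langle U|(1+KG)^{-1}}{\omega_0-z+\langle U,(1+KG)^{-1}KU\rangle}.
\]
By Rouch\'e's theorem the denominator has exactly one zero in the disc, namely
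\[
z_0=\omega_0+\langle U,KU\rangle-\langle KU,G(\omega_0)KU\rangle+O(\delta^3).
\]
Its real and imaginary parts are as stated. The residue of $\widehat\chi$ at $z_0$ is $|SU\rangle\langle SU|+O(\delta)$, and $SU=\overline{\psi_i^0}\psi_a\ne0$. This proves Theorem~\ref{th:cont}. \qed

\medskip
Outside the perturbative regime we need another way to see that a pole is present in $\widehat\chi$.

\begin{lemma}[Visibility of poles]\label{lem:visible}
Every pole of $\mathcal T$ is a pole of $\widehat\chi$.
\end{lemma}
\begin{proof}
Suppose that $\widehat\chi$ is regular at a point, and let $A$ be a coefficient of the principal part of $R$ there. Then $\langle S^*v,AS^*v'\rangle=0$ for all bounded $v,v'$. Each vector in the range of $K$ has the form $S^*v\in L^2_\alpha$ with $v$ measurable, and is approximated in $L^2_\alpha$ by truncating $v$. So $KAK=0$, and $\mathcal T=K-KRK$ is regular at that point.
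\end{proof}

\subsection{Coupling of the channels at high energy}
From now on we assume the hypotheses of Theorem~\ref{th:ion}, put $q=Z-N>0$, and fix $i$ with $\lambda_i<\lambda_N$.

Rotations preserve the energy. By Assumption~\ref{a:min}, $\Psi^0\circ O^{-1}=\Psi^0D_O$ with $D_O\in{\rm U}(N)$ for all rotations $O$ near the identity, and hence for all $O\in{\rm SO}(3)$. So $\rho_0$ is radial, and Newton's theorem gives
\[
H_0=-\tfrac12\Delta-\frac qr+w(r),\qquad|w(r)|\le Ce^{-\beta r}/r .
\]
Writing functions of angular momentum $\ell$ as $y(r)/r$ times a spherical harmonic, we are led to
\begin{equation}\label{eq:ode}
-\tfrac12y''+\Big(\frac{\ell(\ell+1)}{2r^2}-\frac qr+w\Big)y=Ey,\qquad E=-\tfrac12\kappa^2 .
\end{equation}
We use three standard facts about this equation.
\begin{itemize}
\item The regular solution $\phi_\ell\sim r^{\ell+1}$ is entire in $E$, and real for real $E$. Every solution is $O(r^{-\ell})$ at the origin.
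\item For every $\eta>0$, solutions grow at most like $e^{(|\re\kappa|+\eta)r}$, locally uniformly in $\kappa$ and in their Cauchy data at $r=1$.
\item For $E>0$, the radial kernel of $p(E)$ is a strictly positive multiple of $\phi_\ell\otimes\phi_\ell$. (The outgoing solution is not proportional to a real one.)
\end{itemize}

Let $\mathcal T_{Ni}$ and $K_{Ni}$ be the entries of $\mathcal T$ and $K$ from the component $U_i^+$ to the component $U_N^+$. By \eqref{eq:high}, $\mathcal T(z)$ is regular for large real $z$, and $\mathcal T(z)\to K$ as $z\to+\infty$.

\begin{lemma}[Inelastic scattering]\label{lem:born}
There are arbitrarily large real $z$ for which
\[
p(\lambda_N+z)\,\mathcal T_{Ni}(z)\,p(\lambda_i+z)\ne0 .
\]
\end{lemma}
\begin{proof}
Let $z=k^2/2$. Fix a unit vector $\omega$, and for $\varphi\in\mathcal C_c^\infty$ put $\varphi_k=e^{\ii k\omega\cdot x}\varphi$. In Fourier space, $p_{\rm free}(E)$ is $(2E)^{-1/2}$ times the surface measure on the sphere of radius $\sqrt{2E}$. For $E=\lambda_j+z$, this sphere translated by $-k\omega$ converges to the plane $\omega^\perp$. Hence, pointwise and boundedly,
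\[
k\,e^{-\ii k\omega\cdot x}\,p_{\rm free}(\lambda_j+z)\varphi_k\longrightarrow\tilde\varphi(x)=\frac1{2\pi}\int_\R\varphi(x+s\omega)\,ds .
\]
The operator $K_{Ni}$ is the sum of a Hartree term and of multiplication by $W=\vxc'(\rho_0)\psi_N^0\overline{\psi_i^0}\in L^1$. For $a\in L^{6/5}$, the Coulomb energy of $e^{\ii k\omega\cdot x}a$ tends to zero, so the Hartree term disappears in the limit. With \eqref{eq:high} we obtain
\[
k^2\big\langle\varphi'_k,\,p(\lambda_N+z)\mathcal T_{Ni}(z)p(\lambda_i+z)\varphi_k\big\rangle\longrightarrow\int W\,\overline{\tilde\varphi'}\,\tilde\varphi .
\]
If the lemma were false, this limit would vanish for all $\varphi,\varphi'$ and $\omega$. Then $\widehat W$ would vanish on every plane $\omega^\perp$, so $W=0$. But each $\psi_j^0$ is a finite sum of partial waves whose radial factors have isolated zeros, so it is nonzero almost everywhere. This contradicts the hypothesis on $\vxc'(\rho_0)$.
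\end{proof}

\subsection{The radial Green function at threshold}
Let $\digamma=\Gamma'/\Gamma$ and $[y,\tilde y]=y\tilde y'-y'\tilde y$. For $\re\kappa>0$, put $\nu=q/\kappa$ and
\begin{equation}\label{eq:m}
m(\kappa)=\log\nu-\digamma(1-\nu)=\log\nu-\digamma(\nu)-\pi\cot\pi\nu .
\end{equation}
The next lemma is the basic fact of quantum defect theory \cite{Seaton}: the singularity at threshold is carried by the single function $m$.

\begin{lemma}[Solutions near threshold]\label{lem:qdt}
For each $\ell$ there are $b>0$ and solutions $y_1,y_2$ of \eqref{eq:ode}, holomorphic in the strip $|\re\kappa|<b$ and real for real $\kappa$, such that
\[
[y_1,y_2]=\mathcal W(\kappa):=2^{2\ell+1}q\prod_{s=1}^\ell(q^2-s^2\kappa^2),
\]
and $y_1+m(\kappa)y_2$ decays exponentially as $r\to\infty$ when $0<\re\kappa<b$ and $\nu\notin\mathbb N$.
\end{lemma}
\begin{proof}
Suppose first that $w=0$. Put $a=\ell+1-\nu$, $n=2\ell+1$ and $\varrho=2\kappa r$. In terms of Kummer's functions, the regular solution and a decaying solution are
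\[
\phi_\ell=r^{\ell+1}e^{-\kappa r}{}_1F_1(a;n+1;\varrho),\qquad y=(2\kappa)^nr^{\ell+1}e^{-\kappa r}\,\Gamma(a)U(a,n+1,\varrho).
\]
By \cite[13.2.9]{DLMF},
\begin{align*}
\Gamma(a)U(a,n+1,\varrho)={}&\frac{(a-n)_n}{n!}\sum_{k\ge0}\frac{(a)_k\varrho^k}{(n+1)_kk!}\big(\log\varrho+\digamma(a+k)-\digamma(k+1)-\digamma(n+k+1)\big)\\
&+\sum_{k=1}^n\frac{(k-1)!\,(1-a+k)_{n-k}}{(n-k)!}\varrho^{-k}.
\end{align*}
We have $(2\kappa)^n(a-n)_n=-\mathcal W$. The quantities $\kappa^k(a)_k$, $\kappa^{n-k}(1-a+k)_{n-k}$ and $\mathcal W\kappa^k(a)_k\big(\digamma(a+k)-\digamma(1-\nu)\big)$ are real polynomials in $\kappa$, and the resulting series converge locally uniformly. Hence $y=y_1+my_2$, where $y_2=\mathcal W\phi_\ell/n!$ and $y_1$ is entire in $\kappa$ and real for real $\kappa$. The behaviour $y_1\sim(n-1)!\,r^{-\ell}$ at the origin gives the Wronskian.

For general $w$, take $b<\beta/8$ so small that $\mathcal W\ne0$ on the strip. Variation of constants in the basis just constructed gives, for $r\ge1$, a first-order system whose matrix is holomorphic in $\kappa$, traceless and $O(e^{-\beta r/2})$. Integration from infinity gives a holomorphic fundamental matrix $1+O(e^{-\beta r/2})$ of determinant one. The resulting solutions have the same Wronskian as the Coulomb ones, and differ from them by exponentially decaying functions.
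\end{proof}

For a parameter $t$, put $y^t=y_1+ty_2$ and $a^t=[y^t,\phi_\ell]$, and define the kernel
\[
G_\ell^t(r,r')=\frac2{a^t}\,\phi_\ell(\min(r,r'))\,y^t(\max(r,r')).
\]
For all $t$ but at most one, $a^t$ does not vanish identically in $\kappa$. If $b<\alpha$, then $G^t_\ell$ is a meromorphic family on the strip, with values in the Hilbert--Schmidt operators from $L^2_\alpha$ to $L^2_{-\alpha}$. Its kernel is real and symmetric for real $t$ and $\kappa$.

For $\re\kappa>0$, the radial resolvent is $G_\ell^{m(\kappa)}$. The solution $y^m/a^m-y^t/a^t$ has zero Wronskian with $\phi_\ell$, so it is a multiple of $\phi_\ell$. Taking its Wronskian with $y^t$ determines the multiple, and gives
\begin{equation}\label{eq:rankone}
G_\ell^m=G_\ell^t+\frac{2\mathcal W}{(a^t)^2}\Big(\frac1{m-t}+\frac{[y_2,\phi_\ell]}{a^t}\Big)^{-1}\phi_\ell\otimes\phi_\ell .
\end{equation}

\subsection{Resonances of positive ions}
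We now prove Theorem~\ref{th:ion}.

\paragraph{Reduction to finitely many channels.}
Rotations act on $(L^2)^{2N}$ by
\[
U\mapsto\big((U^+\circ O^{-1})D_O^{-1},\ (U^-\circ O^{-1})\overline{D_O}^{\,-1}\big).
\]
This action leaves the radial variable alone and commutes with $\Sigma$, $\Lambda$, $H_0$, $K$ and the spherical Laplacian. Each isotypic component contains only finitely many spherical harmonics, by the Clebsch--Gordan rule. It is thus a finite orthogonal sum of copies of $L^2(\R^+)$, on each of which $\Sigma$, $\Lambda$ and $\ell$ are constant. We call these copies channels. Those with $\Sigma=1$ and $\Lambda=\lambda_i$ are the threshold channels. For a channel $c$ with $\Sigma=1$ and $\Lambda=\lambda_j$, let $\phi_c(z)$ be its regular solution at energy $\lambda_j+z$.

By Lemma~\ref{lem:born}, some isotypic component contains a threshold channel $c$, and a channel $c'$ with $\Sigma=1$ and $\Lambda=\lambda_N$, such that
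\begin{equation}\label{eq:coupled}
\langle\phi_{c'}(\overline z),\mathcal T(z)\phi_c(z)\rangle\ne0
\end{equation}
at some real $z>-\lambda_i$, and hence for nearby complex $z$. We restrict all operators to this component, and let $d$ be its number of threshold channels.

\paragraph{Reduction to a matrix.}
Write $z=-\lambda_i-\kappa^2/2$, with $\kappa$ in the connected open set
\[
\mathcal O=\{|\kappa|<b\}\cup\{0<\re\kappa<b,\ \im\kappa<0\}
\]
and $b$ small. Then $z$ lies near $-\lambda_i$ or in the upper half-plane, and every real $z>-\lambda_i$ is a limit of such points. In the non-threshold channels, $R_0$ is meromorphic in $\kappa\in\mathcal O$. The function $\phi_{c'}$ is holomorphic on $\mathcal O$ with values in $L^2_{-\alpha}$, because $|\re\sqrt{\kappa^2-s}|\le|\re\kappa|$ for $s\ge0$.

Let $G$ be obtained from $R_0$ by replacing $G_\ell^m$ with $G_\ell^t$ in the threshold channels. To choose $t$, fix a point $\kappa\in\mathcal O$ of the fourth quadrant at which $1+KR_0$ is invertible. There $G$ is meromorphic in $t$ and equals $R_0$ for $t=m(\kappa)$. By the Fredholm theorem in $t$, we can fix a real $t$ for which $1+KG$ is defined and invertible at this point. By the Fredholm theorem in $\kappa$, $\mathcal T_G=(1+KG)^{-1}K$ is then meromorphic on all of $\mathcal O$, including $\kappa=0$.

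Let $B(\kappa):\C^d\to L^2_{-\alpha}$ have the columns $\sqrt{2\mathcal W}\,\phi_\ell/a^t$, one in each threshold channel, and put $B^\sharp(\kappa)=B(\overline\kappa)^*$. Let $\mathsf k$ be the diagonal matrix with entries $[y_2,\phi_\ell]/a^t$. These families are meromorphic on $\mathcal O$, and $\mathsf k$ is real for real $\kappa$. For $\re\kappa>0$, \eqref{eq:rankone} reads
\[
R_0=G+B\,\mathsf m\,B^\sharp,\qquad\mathsf m=\big((m-t)^{-1}+\mathsf k\big)^{-1}.
\]
Define the meromorphic $d\times d$ matrix
\[
\mathsf A(\kappa)=\mathsf k+B^\sharp\mathcal T_GB,\qquad\kappa\in\mathcal O .
\]
The resolvent identity $\mathcal T=\mathcal T_G-\mathcal T_GB\,\mathsf m\,B^\sharp\mathcal T$ gives
\begin{equation}\label{eq:wood}
\mathcal TB=\mathcal T_GB\,(1-\mathsf mB^\sharp\mathcal TB),\qquad
\mathsf m\big((m-t)^{-1}+\mathsf A\big)(1-\mathsf mB^\sharp\mathcal TB)=1 .
\end{equation}

\paragraph{A non-real eigenvalue.}
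By \eqref{eq:coupled} and the first identity in \eqref{eq:wood}, the meromorphic row vector $\langle\phi_{c'}(\overline z),\mathcal T_GB\rangle$ is not identically zero on $\mathcal O$. It is therefore nonzero for all small real $\kappa>0$. For such $\kappa$, the symmetry of $K$ gives
\[
\im\mathsf A=-(\mathcal T_GB)^*(\im G)(\mathcal T_GB).
\]
Here $\im G=\pi p(\lambda_j+z)\ge0$ in the channels with $\Sigma=1$ and $\Lambda=\lambda_j>\lambda_i$, and $\im G=0$ in the others. In the channel $c'$ it is a positive multiple of $\phi_{c'}\otimes\phi_{c'}$. Hence $\im{\rm Tr}\,\mathsf A<0$ for all small $\kappa>0$.

Near $\kappa=0$, the eigenvalues of $\mathsf A$ are convergent Puiseux series with finitely many negative powers. One of them, say $\mathsf a(\kappa)$, must have a non-real coefficient. Consequently
\begin{equation}\label{eq:nonreal}
\mathsf a(\kappa)\notin\R\qquad\text{for all small }\kappa>0 .
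\end{equation}

\paragraph{Construction of the poles.}
We solve $(m-t)^{-1}+\mathsf a=0$ for large $\nu$ in the sector $|\arg\nu|<\pi/4$. By \eqref{eq:m}, this equation reads
\[
\pi\cot\pi\nu=D(\nu),\qquad D(\nu)=\log\nu-\digamma(\nu)-t+\frac1{\mathsf a(q/\nu)} .
\]
In this sector $\log\nu-\digamma(\nu)$ has the asymptotic expansion $\frac1{2\nu}+\sum_{k\ge1}\frac{B_{2k}}{2k\nu^{2k}}$, with the Bernoulli numbers $B_{2k}$ \cite[5.11.2]{DLMF}. This series diverges, whereas the Puiseux series of $1/\mathsf a$ converges. So the asymptotic expansions of $D+\ii\pi$ and $D-\ii\pi$ are both nonzero, and
\[
\frac{D(\nu)+\ii\pi}{D(\nu)-\ii\pi}=c_*\nu^s(1+o(1))\qquad\text{for some }c_*\in\C\setminus\{0\},\ s\in\mathbb Q .
\]
We can thus write this quotient as $e^{2\pi\ii\Theta(\nu)}$, with $\Theta$ holomorphic and $\Theta=O(\log|\nu|)$. Our equation is equivalent to $e^{2\pi\ii\nu}=e^{2\pi\ii\Theta(\nu)}$. For each large integer $n$, Rouch\'e's theorem on a disc $|\nu-n|\le C\log n$ gives a solution of $\nu=n+\Theta(\nu)$. Call it $\nu_n$, and put $\kappa_n=q/\nu_n$ and
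\[
z_n=-\lambda_i-\frac{q^2}{2\nu_n^2}=-\lambda_i-\frac{q^2}{2n^2}+O\Big(\frac{\log n}{n^3}\Big)\in\mathcal D_\vartheta .
\]
Since $m$ is real for $\kappa>0$, \eqref{eq:nonreal} shows that $\kappa_n$ is not real. As $\re\kappa_n>0$, $z_n$ is not real either.

For large $n$, the families $B$, $B^\sharp$, $\mathsf k$ and $\mathsf A$ are regular at $\kappa_n$, because their poles cannot accumulate at $0$. The matrix $\mathsf m$ has entries $(m-t)a^t/a^m$. It is also regular at $\kappa_n$, since a zero of $a^m$ would give a non-real eigenvalue of $H_0$. But $(m-t)^{-1}+\mathsf A$ is singular at $\kappa_n$. By the second identity in \eqref{eq:wood}, $\mathcal T$ has a pole at $z_n$. By Lemma~\ref{lem:visible}, so does $\widehat\chi$. Finally, $\widehat\chi$ is holomorphic in the upper half-plane, so $\im z_n<0$. This proves Theorem~\ref{th:ion}. \qed

\appendix
\section{Nonlinear estimates and expansion of the energy}\label{app}

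\begin{proof}[Proof of Lemma~\ref{lem:F}]
Let $F(y)=\vxc(|y|^2)y$ on $\C^N$. By Assumption~\ref{a:xc}, $F$ is $\mathcal C^1$ with $F'(0)=0$, and $|F''(y)|\le C(|y|^{\sigma-1}+1)$ for $y\ne0$. Integration along a segment gives
\[
|F'(y)-F'(\tilde y)|\le C\big(|y-\tilde y|^\sigma+|y-\tilde y|\big),\qquad|F'(y)|\le C(1+|y|).
\]
For the local part of $\mathcal F$, the three estimates follow from H\"older's inequality and, respectively, the embeddings $H^1\subset L^{2+2\sigma}\cap L^4$, $H^1\subset L^6$ and $H^2\subset L^\infty$.

The Hartree part is a sum of trilinear terms $\big((u_1u_2)*\frac1{|x|}\big)u_3$. Hardy's inequality gives $\|(u_1u_2)*\frac1{|x|}\|_\infty\le2\|u_1\|\|\nabla u_2\|$. So the $L^2$ norm of such a term is bounded by the $L^2$ norm of any one factor times the $H^1$ norms of the other two. This gives the three estimates for the Hartree part.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
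We have $\mathcal E'(\Phi)U=2\re\langle h\Phi+\mathcal F(\Phi),U\rangle$. By \eqref{eq:KS} and \eqref{eq:F1}, for small $U\in H^1$,
\[
\mathcal E(\Psi^0+U)-\mathcal E(\Psi^0)=2\re\langle\Psi^0\Lambda,U\rangle+\re\langle U,(H_0+K_0)U\rangle+O(\|U\|_{H^1}^{2+\sigma}).
\]
Inserting $U=\Phi(X)-\Psi^0=X-\frac12\Psi^0X^*X+O(\|X\|_{H^1}^3)$ gives
\begin{equation}\label{eq:exp}
\mathcal E(\Phi(X))-\mathcal E(\Psi^0)=\re\langle X,MX\rangle+O(\|X\|_{H^1}^{2+\sigma}).
\end{equation}
The distance $\min_\Theta\|\Phi(X)-\Psi^0\Theta\|$ lies between $\|Q\Phi(X)\|$ and $\|\Phi(X)-\Psi^0\|$, so it equals $\|X\|(1+o(1))$. Thus Assumption~\ref{a:min} implies $M\ge\gamma$.

Conversely, we always have $\re\langle X,MX\rangle\ge\frac14\|\nabla X\|^2-C\|X\|^2$. If $M\ge\gamma$, it follows that $\re\langle X,MX\rangle\simeq\|X\|_{H^1}^2$. Then \eqref{eq:exp} gives \eqref{eq:coer}, and hence Assumption~\ref{a:min}.

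Finally, let $\varphi_n=n^{-3/2}\varphi(\cdot/n)$ with $\varphi\in\mathcal C_c^\infty$ normalized, and let $X_n=Q(0,\dots,0,\varphi_n)$. The total potential satisfies Assumption~\ref{a:V}, and $|\Psi^0|^\sigma$ tends to zero at infinity. With Hardy's inequality this gives $\|X_n\|\to1$, $\langle X_n,H_0X_n\rangle\to0$ and $\|K_0X_n\|\to0$. Therefore $-\lambda_N=\lim\re\langle X_n,MX_n\rangle\ge\gamma$. The $\lambda_j$ thus lie below the essential spectrum $[0,\infty)$ of $H_0$. By the Combes--Thomas argument \cite{CT}, $\Psi^0\in H^2_c$ for some $c>0$, which gives the pointwise decay.
\end{proof}

\end{document}
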